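\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\grad}{grad}

\title[The {\L}ojasiewicz exponent]{A short proof of the formula for the
{\L}ojasiewicz exponent of a weighted homogeneous isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05, 32S05}

\begin{document}

\begin{abstract}
We derive the formula for the {\L}ojasiewicz exponent of a weighted
homogeneous isolated singularity from Euler's identity and the fact that a
nonconstant meromorphic function on a compact Riemann surface has a zero.
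\end{abstract}

\maketitle

For a holomorphic germ $f\colon(\C^n,0)\to(\C,0)$ having the origin as an
isolated critical point, the {\L}ojasiewicz exponent is the number
$$
L(f)=\inf\{\lambda>0 : |\grad f(z)|\geq C|z|^{\lambda}
\text{ for some $C>0$ and all small $z$}\}.
$$
When $f$ is weighted homogeneous of degree $d$, with weights
$w_1\leq\dots\leq w_n\leq d/2$, it equals $d/w_1-1$. Krasi\'nski, Oleksik and
P{\l}oski \cite{KOP} proved this in three variables. The general case was
stated by Tan, Yau and Zuo \cite{TYZ}, whose argument has a gap (see
\cite{SB}), and was proved independently by Brzostowski \cite{SB} and
Abderrahmane \cite{OMA}.

The upper bound for $L(f)$ is easy. By \cite[Proposition 2]{KOP}, the lower
bound holds as soon as the polar curve
$\{\partial f/\partial z_2=\dots=\partial f/\partial z_n=0\}$ has a point with
$z_1\neq0$, and the difficulty is to find such a point. Both \cite{SB} and
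\cite{OMA} observe that, if there is none, adding a multiple of a power of
$z_1$ gives a $\mu$-constant deformation of $f$. Abderrahmane then applies
Varchenko's theorem on the $\mu$-constant stratum \cite{ANV}, which comes from
mixed Hodge theory. Brzostowski applies Trotman's equimultiplicity theorem
\cite[Proposition 1.1]{PT}, which comes from the L\^e--Saito--Teissier
criterion for $\mu$-constancy \cite{LS}.

In this paper we find the point directly, without deformations or Milnor
numbers. Put $h(y)=f(1,y)$ and take an algebraic curve on which
$\grad h(y)=s\grad h(0)$. Unless all the weights equal $d/2$, Euler's identity
shows that $y$ stays finite wherever $s$ does. Hence $s$ vanishes somewhere on
the curve, and there $\grad h=0$.

The upper bound is proved as in \cite{OMA}, and the passage from the polar
curve to the lower bound is that of \cite{KOP}. Comparing the orders of a
function and of its derivative along an arc is a standard device, familiar
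from \cite{JM}. The closest argument we know is Dzhafarov's recent proof that
$L(f)$ is always attained on some coordinate polar curve. In
\cite[Lemma 2.3]{RD} he uses local arcs of solutions of $\grad h=sv$, where $h$
is the restriction of $f$ to a coordinate slice and $v$ is a fixed vector.
He does not treat the weighted homogeneous formula, but that lemma can also be
made to yield the required point. Its proof combines two {\L}ojasiewicz-type
inequalities, curve selection and the minimization of an auxiliary function.
Taking the curve globally lets us replace these by one count of pole orders.

\begin{notation}
We write $f_i=\partial f/\partial z_i$ and use the norm $|z|=\max_i|z_i|$;
the choice of norm does not affect $L(f)$. The relation $A\lesssim B$ means
that $A\leq CB$, for some constant $C$, near the point under consideration.
\end{notation}

\section{A weighted homogeneous estimate}

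Let $d$ and $w_1,\dots,w_n$ be positive integers. Throughout, the variables are
numbered so that
$$
w_1\leq w_2\leq\dots\leq w_n .
$$
For $t\in\C$ put $t\cdot z=(t^{w_1}z_1,\dots,t^{w_n}z_n)$. A polynomial $f$ is
\emph{weighted homogeneous of type $(d;w)$} if $f(t\cdot z)=t^df(z)$.
Differentiation with respect to $z_i$ gives
\begin{equation}\label{scale}
f_i(t\cdot z)=t^{d-w_i}f_i(z),
\end{equation}
and differentiation with respect to $t$ gives Euler's identity
\begin{equation}\label{euler}
w_1z_1f_1(z)+\dots+w_nz_nf_n(z)=d\,f(z).
\end{equation}
We measure size by $\rho(z)=\max_i|z_i|^{1/w_i}$, a variant of the function
used in \cite{LP,OMA}. It satisfies $\rho(t\cdot z)=|t|\rho(z)$. The following
well-known estimate will be used both near the origin and near infinity.

\begin{prop}\label{estimate}
If $f$ is weighted homogeneous of type $(d;w)$ and $0$ is an isolated critical
point of $f$, then there is $c>0$ such that
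\begin{equation}\label{est}
\max_i\,\rho(z)^{w_i}|f_i(z)|\geq c\,\rho(z)^d\qquad\text{for all }z\in\C^n.
\end{equation}
\end{prop}

\begin{proof}
If $z\neq0$ were a critical point, then by \eqref{scale} the critical points
$t\cdot z$ would accumulate at $0$. So the left side of \eqref{est} has a
positive minimum $c$ on the compact set $\{\rho=1\}$. Replacing $z$ by
$t\cdot z$ multiplies both sides by $|t|^d$, and \eqref{est} follows.
\end{proof}

\section{The results}

Our purpose is to prove the following theorem of Abderrahmane
\cite[Theorem 3]{OMA} and Brzostowski \cite[Theorem 3]{SB}.

\begin{thm}\label{main}
Suppose that $f$ is weighted homogeneous of type $(d;w)$, that $d\geq2w_i$ for
every $i$, and that $0$ is an isolated critical point of $f$. Then
$$
L(f)=\max_{1\leq i\leq n}\Bigl(\frac d{w_i}-1\Bigr)=\frac d{w_1}-1 .
$$
\end{thm}

The proof also gives the semi-weighted homogeneous case, which is likewise
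found in both papers.

\begin{cor}\label{semi}
Let $f$ be as in Theorem \ref{main}, and let $g$ be a holomorphic germ such
that all monomials of $g-f$ have weighted degree greater than $d$. Then
$L(g)=d/w_1-1$.
\end{cor}

Weights greater than $d/2$ are treated in Section \ref{large}.

\section{Proofs of Theorem \ref{main} and Corollary \ref{semi}}

We first recall a textbook fact about algebraic curves.

\begin{thm}\label{curve}
If $n-1$ polynomial equations in $n$ unknowns have a solution in $\C^n$, then
they have a solution in meromorphic functions, not all constant, on some
compact connected Riemann surface.
\end{thm}

Indeed, the solution set has dimension at least one
\cite[Proposition I.7.1]{RH}, so it contains an irreducible curve. The
coordinates are meromorphic functions on the nonsingular projective model of
that curve \cite[Corollary I.6.11]{RH}.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

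For $0<|z|\leq1$ we have $\rho=\rho(z)\leq1$, so
$|z_i|\leq\rho^{w_i}\leq\rho^{w_1}$ for every $i$. Thus \eqref{est} gives
\begin{equation}\label{upper}
|\grad f(z)|\geq c\,\rho^{d-w_1}\geq c\,|z|^{d/w_1-1},
\end{equation}
and $L(f)\leq d/w_1-1$. The reverse inequality comes from two lemmas.

\begin{lem}\label{pole}
Assume $w_1+w_n<d$. Let $z(t)=(1,z_2(t),\dots,z_n(t))$ be meromorphic near
$t=0$. If $f_2(z(t)),\dots,f_n(z(t))$ have no pole at $0$, then neither has
$z(t)$.
\end{lem}

\begin{proof}
Suppose that the highest order of a pole of the $z_i(t)$ at $0$ is $m\geq1$.
Since $z_1$ is constant,
$$
\bigl(f(z(t))\bigr)'=\sum_{i\geq2}f_i(z(t))\,z_i'(t).
$$
The right side has pole order at most $m+1$, so $f(z(t))$ has pole order at
most $m$. By \eqref{euler}, the same is true of
$$
w_1f_1(z(t))=d\,f(z(t))-\sum_{i\geq2}w_iz_i(t)f_i(z(t)).
$$
Hence $|f_1(z(t))|\lesssim|z(t)|\leq\rho^{w_n}$, where $\rho=\rho(z(t))\geq1$.
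The other partial derivatives are bounded, so \eqref{est} gives
$\rho^d\lesssim\rho^{w_1+w_n}$. This is impossible, because $\rho\to\infty$ as
$t\to0$.
\end{proof}

\begin{lem}\label{point}
Assume $w_1+w_n<d$. Then there is $p\in\C^n$ with $p_1=1$ and
$f_2(p)=\dots=f_n(p)=0$.
\end{lem}

\begin{proof}
The $n-1$ equations
$$
f_i(1,z_2,\dots,z_n)=s\,f_i(1,0,\dots,0),\qquad i=2,\dots,n,
$$
have the solution $(z_2,\dots,z_n,s)=(0,\dots,0,1)$. By Theorem \ref{curve}
they are satisfied by meromorphic functions $z_2,\dots,z_n,s$, not all
constant, on a compact connected Riemann surface $X$. By Lemma \ref{pole},
the $z_i$ are holomorphic wherever $s$ is. If $s$ were constant, the $z_i$
would be holomorphic on $X$, and hence constant too. So $s$ is nonconstant and
has a zero $x\in X$. Take $p=(1,z_2(x),\dots,z_n(x))$.
\end{proof}

If $w_1+w_n<d$, let $p$ be given by Lemma \ref{point}. Otherwise the hypothesis
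$d\geq2w_n$ forces all the weights to equal $d/2$, and we let
$p=(1,0,\dots,0)$. In both cases, by \eqref{scale},
\begin{equation}\label{orbit}
\grad f(t\cdot p)=t^{d-w_1}\grad f(p),\qquad |t\cdot p|\geq|t|^{w_1}.
\end{equation}
An inequality $|z|^\lambda\lesssim|\grad f(z)|$ near $0$ therefore implies
$|t|^{\lambda w_1}\lesssim|t|^{d-w_1}$ as $t\to0$, that is,
$\lambda\geq d/w_1-1$. Theorem \ref{main} is proved. \qed

\subsection{Proof of Corollary \ref{semi}}

The function $G(z,t)=t^{-d}g(t\cdot z)$ extends holomorphically to a
neighbourhood of $\C^n\times\{0\}$, with $G(z,0)=f(z)$. Its derivatives
$G_i=\partial G/\partial z_i$ satisfy
\begin{equation}\label{G}
g_i(t\cdot z)=t^{d-w_i}G_i(z,t).
\end{equation}
By compactness, $\max_i|G_i(z,t)|\geq c/2$ when $\rho(z)=1$ and $t$ is small.
So $g$ satisfies \eqref{est}, and hence \eqref{upper}, near the origin with
the constant $c/2$. This gives $L(g)\leq d/w_1-1$.

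Let $p$ be as in \eqref{orbit}. The algebraic set
$\{z:\grad f(z)=\grad f(p)\}$ is bounded by \eqref{est}, so it is finite. An
isolated solution of $n$ holomorphic equations in $n$ unknowns persists under
small perturbations of the equations (Rouch\'e's theorem in several
variables). Thus for small $t$ there are points $p(t)$, tending to $p$ as
$t\to0$, with $G_i(p(t),t)=f_i(p)$ for all $i$. By \eqref{G}, \eqref{scale} and
\eqref{orbit},
$$
\grad g(t\cdot p(t))=t^{d-w_1}\grad f(p),\qquad
|t\cdot p(t)|\geq\tfrac12|t|^{w_1}
$$
for small $t$. As before, $L(g)\geq d/w_1-1$. \qed

\section{The weights greater than $d/2$}\label{large}

For completeness we deduce the formula for arbitrary positive weights. It is a
restatement of \cite[Theorem 10]{OMA}; see also \cite[Theorem 4]{SB}. The
elimination of pairs of variables is the one used in those papers, and goes
back to Saito \cite{KS}. Let $\nu(a)$ denote the number of indices $i$ with
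$w_i=a$.

\begin{thm}\label{weak}
If $f$ is weighted homogeneous of type $(d;w)$ and $0$ is an isolated critical
point of $f$, then
$$
L(f)=\max\Bigl(\{1\}\cup\Bigl\{\frac da-1:\ \nu(a)>\nu(d-a)\Bigr\}\Bigr).
$$
\end{thm}

\begin{proof}
We use induction on $n$. The polynomial $f_n$ is nonzero, since otherwise the
$z_n$-axis would be critical. It vanishes at $0$ and has weighted degree
$d-w_n$, so $d-w_n\geq w_1$.

If $w_1+w_n<d$, or if all the weights equal $d/2$, then
\S\ref{proofmain} applies unchanged and gives $L(f)=d/w_1-1$. This is the
stated value: in the first case $\nu(d-w_1)=0<\nu(w_1)$ and $d/w_1-1>1$, and in
the second both values are $1$.

There remains the case $w_1<w_n=d-w_1$. Here $f_n$ is a nonzero linear form in
the variables of weight $w_1$. After a linear change of these variables,
$f_n=z_1$, so
$$
f=z_1\bigl(z_n+q(z_1,\dots,z_{n-1})\bigr)+h(z_2,\dots,z_{n-1})
$$
for some polynomials $q$ and $h$. The exponent does not depend on the
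coordinates, so we may take $z_n+q$ as the last coordinate and assume
$f=z_1z_n+h$. If $n=2$, both sides of the formula are $1$. If $n>2$, then $h$
has type $(d;w_2,\dots,w_{n-1})$ and an isolated critical point at $0$. Since
$|\grad f|=\max(|z_1|,|z_n|,|\grad h|)$ and $L(h)\geq1$, we have $L(f)=L(h)$.
Deleting the two weights $w_1$ and $d-w_1$ changes none of the differences
$\nu(a)-\nu(d-a)$, so the induction hypothesis finishes the proof.
\end{proof}

\begin{example}
The polynomial $f=z_1^3z_2+z_2^2z_3+z_3^2z_1$ has type $(13;3,4,5)$ and an
isolated critical point. The $z_1$-axis shows only that $L(f)\geq3$. The curve
in Lemma \ref{point} is $1+2z_2z_3=s$, $z_2^2+2z_3=0$, on which $s=1-z_2^3$.
The zero $z_2=1$ gives $p=(1,1,-\frac12)$, and the arc
$(t^3,t^4,-\frac12t^5)$ attains $L(f)=10/3$. By Theorem \ref{weak}, the
polynomial $f+uv+u^{13}$, where $u$ and $v$ have weights $1$ and $12$, has the
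same exponent. Its derivative with respect to $v$ is $u$, so Lemma \ref{point}
can fail when the smallest and largest weights add up to $d$.
\end{example}

\end{document}
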